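\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\def\lie#1{\mathfrak{#1}}
\def\hlie#1{\widehat{\mathfrak{#1}}}
\def\CC{{\mathbb C}}
\def\RR{{\mathbb R}}
\def\HH{{\mathbb H}}
\def\PP{{\mathbb P}}
\def\eps{\varepsilon}
\def\PGL{\operatorname{PGL}}
\def\SL{\operatorname{SL}}
\def\SU{\operatorname{SU}}
\def\Gr{\operatorname{Gr}}
\def\IG{\operatorname{IG}}
\def\ad{\operatorname{ad}}
\def\codim{\operatorname{codim}}
\title{Splitting and classification of projective homogeneous CR-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
\noindent
A short proof is given of the classification of compact homogeneous
CR-manifolds of codimension at most two in projective space. In the form
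stated by Gilligan and Huckleberry this classification omits six series
of examples. It is proved here under the original hypotheses with the
lists completed. The reduction to flag manifolds follows from a splitting
theorem which holds in every codimension and needs no case distinctions.
The flag manifolds which occur are found by counting roots.
\end{abstract}

\section{Introduction}

This paper concerns compact orbits $M=G.x$ of connected real Lie groups
in a complex projective space. Such an orbit is a generic CR-submanifold
of the orbit $X=\widehat G.x$ of the complexified group. The latter is a
bundle with affine fiber over a flag manifold $Y$, and $M$ is mapped onto
a compact orbit $N\subset Y$.

\bigskip\noindent
The main classification theorem of Gilligan and Huckleberry
\cite[Theorem 5.6]{GH} describes $M$, when $\codim_XM\le 2$, according to
the codimension of $N$. It presents $M$ as a product of a flag manifold,
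an orbit of a compact group in a spherical homogeneous space, and at most
two models with noncompact simple symmetry group. The models listed there
are the Hermitian quadrics in $\PP_n$, the real projective plane, and one
series in $\PP_n\times\PP_n^*$. This list is too short, so that the
theorem is false as stated.

\bigskip\noindent
{\bf Example.} Let $G=\SU(1,3)$ act on $X=Y=\Gr_2(\CC^4)$. The Hermitian
form is degenerate on a plane $W$ if and only if
$\ell\subset W\subset\ell^\perp$ for an isotropic line $\ell$, which is
then unique. These planes form a $\PP_1$-bundle $M$ over $S^5$. It is a
single orbit, because the stabilizer of $\ell$ acts on $\ell^\perp/\ell$
by a group containing $\SU(2)$. Thus $M$ is a compact hypersurface orbit,
although $X$ is neither a projective space nor a product.\qed

\bigskip\noindent
We prove the theorem with the same hypotheses and the same conclusions,
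except that the missing models are added (Theorem \ref{main}). All of
them occur, so the correction cannot be avoided. No result of \cite{GH}
is used.

\bigskip\noindent
The second section collects standard facts. In the third section we prove
that a noncompact simple factor of $G$ splits off whenever its orbit in
the base has codimension at most one. The reason is that the isotropy
algebra contains the Iwasawa subalgebra $\lie a+\lie n$, and this forces
it to contain every coroot. The argument replaces the three separate
splitting arguments of
\cite[Theorems 4.2 and 5.1, Proposition 5.9]{GH}.

\bigskip\noindent
In the fourth section the factors are determined. For most real forms an
observation on the highest root shows that the flag manifold is Hermitian
symmetric, and what remains is read from the Satake diagrams. These are
the only classification we need. In contrast to \cite{GH}, we use neither
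the lists of affine spherical spaces, of transitive actions \cite{O} and
of homogeneous hypersurfaces \cite{AHR}, nor Matsuki duality, moment maps
or Levi forms.

\bigskip\noindent
We end with the sources of our tools. The setting, including the
fibration $X\to Y$, is that of \cite{GH}. So is the idea of using fixed
points to eliminate normal subgroups, and for complex simple $G$ a fixed
point of $\lie a+\lie n$ is also used there. Lemma \ref{fixed} is due to
Vinberg \cite{V}. The description of compact orbits in flag manifolds by
roots goes back to Wolf \cite{W1}, and we use it in the form given by
Altomani, Medori and Nacinovich \cite{AMN}. The above example and the
first member of line 12 of Table \ref{list} appear in their work. The
compact orbits of codimension zero are known from \cite{O,W2}. Those of
codimension one were determined type by type by Miebach and Oeljeklaus
\cite{MO}. Our count reproves both lists. We know of no earlier source
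for the complete list in codimension two or for Theorem \ref{splitting}.

\section{Basics on real forms and flag manifolds}

Throughout, $V$ is a finite-dimensional complex vector space, and
codimensions are real.

\subsection{Fixed points}

\begin{lemma}\label{fixed}
Let $\lie s\subset\lie{gl}(V)$ be a solvable real Lie algebra whose
elements have only real eigenvalues.
\begin{enumerate}
\item For $\xi\in\lie s$ and $x\in\PP(V)$ the limit
$\lim_{t\to+\infty}\exp(t\xi).x$ exists and is fixed by $\exp(\RR\xi)$.
\item Every nonempty compact $\exp(\lie s)$-invariant subset of $\PP(V)$
contains a fixed point of $\exp(\lie s)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The vector $\exp(t\xi)v$ is a finite sum of terms $t^ke^{at}v_{k,a}$ with
$a\in\RR$. The dominant term gives the limit, and the limit of a flow
line is a fixed point. For the second statement write
$\lie s=\RR\xi+\lie s'$ with an ideal $\lie s'$ of codimension one. By
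induction the fixed points of $\lie s'$ in the given set form a nonempty
compact set. It is invariant under $\exp(\RR\xi)$, and the first
statement applies.
\end{proof}

\subsection{The codimension of the compact orbit}\label{roots}

Let $\lie g=\lie k+\lie a+\lie n$ be an Iwasawa decomposition of a
noncompact simple real Lie algebra, and let $\lie m$ be the centralizer
of $\lie a$ in $\lie k$. Let $\widehat G$ be the simply connected group
with Lie algebra $\hlie g=\lie g\otimes\CC$, and let $G$ be the connected
subgroup with Lie algebra $\lie g$. In a flag manifold $Y$ of
$\widehat G$ there is exactly one compact $G$-orbit $N$ \cite{W1}. By
Lemma \ref{fixed} it contains a point whose isotropy algebra
$\hlie q\subset\hlie g$ contains $\lie a+\lie n$.

\bigskip\noindent
Choose a Borel subalgebra with
$\lie a+\lie n\subset\lie b\subset\hlie q$. Since
$\lie n=[\lie a,\lie n]\subset[\lie b,\lie b]$, it lies in the orthogonal
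space $\hlie m+\hlie a+\hlie n$ of $\lie n$ for the Killing form. Hence
$\lie b\cap\hlie m$ is a Borel subalgebra of $\hlie m$. As $\lie m$ is
compact, it contains a maximal Abelian subalgebra $\lie t$ of $\lie m$.
We take roots with respect to the Cartan subalgebra
$\hlie c=\hlie t+\hlie a$, those of $\lie b$ being positive.

\bigskip\noindent
Conjugation with respect to $\lie g$ induces an involution $\sigma$ of
the roots. The coroots lie in $i\lie t+\lie a$ and satisfy
\begin{equation}\label{coroots}
\beta^\vee+(\sigma\beta)^\vee\in\lie a .
\end{equation}
A root is \emph{imaginary} if $\sigma\beta=-\beta$, i.e., if it vanishes
on $\lie a$. The positive nonimaginary roots are those of $\hlie n$, and
$\sigma$ permutes them. They span $\hlie c^{\,*}$. Indeed, the
nonimaginary root spaces generate a nonzero ideal which is stable under
conjugation, hence all of $\hlie g$. So an element of $\hlie c$ commuting
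with them is zero.

\bigskip\noindent
The algebra $\hlie q$ is given by a set $\Phi$ of simple roots. If
$d(\beta)$ is the sum of the coefficients of the members of $\Phi$ in
$\beta$, then the roots of $\hlie q$ are those with $d\ge0$. Let
$\hlie q'$ be the conjugate of $\hlie q$. Since $\lie g\cap\hlie q$ is a
real form of $\hlie q\cap\hlie q'$, the codimension of $\lie g+\hlie q$
in $\hlie g$ equals $\dim_\CC\hlie g/(\hlie q+\hlie q')$. Therefore
\begin{equation}\label{count}
\codim_YN=|S|,\qquad
S:=\{\beta:\ d(\beta)>0\ \text{and}\ d(\sigma\beta)>0\}.
\end{equation}
The set $S$ is $\sigma$-stable and consists of positive nonimaginary
roots.

\subsection{Affine--rational fibrations}

Let $\widehat H$ be an algebraic subgroup of a connected reductive group
$\widehat G$. There is a parabolic subgroup $\widehat Q\supset\widehat H$
such that the unipotent radicals satisfy
$\widehat H_u\subset\widehat Q_u$ \cite[\S30.3]{Hu}. As in \cite{GH}, we
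call $\widehat G/\widehat H\to\widehat G/\widehat Q$ an
\emph{affine--rational fibration}. The image of $\widehat H$ in
$\widehat Q/\widehat Q_u$ is reductive. The fiber is connected and
affine, because it equals
$\widehat Q_r\times_{\widehat H_r}(\widehat Q_u/\widehat H_u)$ for Levi
factors $\widehat H_r\subset\widehat Q_r$. No minimality condition on
$\widehat Q$ will be needed.

\section{Structure theorems in arbitrary codimension}

Let a connected Lie group $G$ act on $\PP(V)$ by projective
transformations with a compact orbit $M=G.x$. Let $X$ be the orbit of $x$
under the complex group generated by $G$. We may assume that $M$ spans
$\PP(V)$, and we replace $G$ by the closure of its image in $\PGL(V)$.
This does not change $M$. It does not change $X$ either, since the old
complex group is normal in the new one and both orbits have the tangent
space $T_xM+iT_xM$.

\subsection{The radical}

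\begin{theorem}[cf.\ {\cite[Theorem 4.1]{GH}}]\label{radical}
The radical $R$ of $G$ is a compact central torus.
\end{theorem}

\begin{proof}
Regard $\lie g$ as a subalgebra of $\lie{sl}(V)$. An endomorphism whose
flow fixes $M$ pointwise is a scalar, because the connected set $M$ then
lies in a single projectivized eigenspace.

The ideal $[\lie g,\lie r]$ consists of nilpotent endomorphisms
\cite[Ch.~I, \S5.3]{Bo}, so it has a fixed point in $M$ by Lemma
\ref{fixed}. Its fixed point set is $G$-invariant and hence contains $M$.
Thus $[\lie g,\lie r]=0$.

For $\xi\in\lie r$ write $\xi=\xi'+\xi''$, where $\xi'$ acts by
$i\operatorname{Im}\lambda$ on the generalized $\lambda$-eigenspace of
$\xi$. Both summands commute with $\lie g$, and $\xi''$ has real
eigenvalues and trace zero. Choose $t_k\to+\infty$ with
$\exp(t_k\xi')\to\operatorname{Id}$. Then the point
$$
z:=\lim\exp(t_k\xi'').x=\lim\exp(t_k\xi).x
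$$
lies in $M$ and is fixed by $\exp(\RR\xi'')$. The same is then true of
every point of $M=G.z$, and so $\xi''=0$. Hence $\lie r$ is
simultaneously diagonalizable with imaginary eigenvalues. Being closed,
$R$ is a compact torus.
\end{proof}

\noindent
Let $\widehat G$ be the product of the complexification of the torus
$\exp(\lie r)\subset\SL(V)$ and the simply connected groups with Lie
algebras $\lie s\otimes\CC$, where $\lie s$ runs through the simple
ideals of $\lie g$. It acts algebraically on $V$, possibly with a kernel
of positive dimension, and $X=\widehat G.x$. Replace $G$ by the connected
subgroup of $\widehat G$ with Lie algebra $\lie g$, and choose $x\in M$
by Lemma \ref{fixed}. Without loss of generality we are then in the
following

\bigskip\noindent
{\bf Standard Situation:}
\begin{itemize}
\item $G=G_0\times\dots\times G_r$ is a real form of
$\widehat G=\widehat G_0\times\dots\times\widehat G_r$ and acts almost
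effectively on $M$. The group $G_0$ is compact, and $G_1,\dots,G_r$ are
simple and noncompact.
\item $M=G.x\subset X=\widehat G/\widehat H$, and the Lie algebra
$\hlie h$ of $\widehat H$ contains $\lie a_i+\lie n_i$ for all $i\ge1$.
\item $X\to Y=\widehat G/\widehat Q$ is any affine--rational fibration,
and $N$ is the image of $M$.
\end{itemize}
Since $\widehat Q$ is a product of parabolic subgroups
$\widehat Q_i\subset\widehat G_i$, we have $Y=\prod Y_i$ and
$N=\prod N_i$, where $N_i$ is the compact $G_i$-orbit in
$Y_i=\widehat G_i/\widehat Q_i$. Note that $N_0=Y_0$.

\subsection{Splitting of noncompact factors}

\begin{theorem}\label{splitting}
In the standard situation suppose that $\codim_{Y_i}N_i\le1$ for some
$i\ge1$. Then $\widehat Q_i\subset\widehat H$. Consequently there are
equivariant splittings $X=Y_i\times X'$ and $M=N_i\times M'$, where $X'$
and $M'$ are the orbits of $x$ under the remaining factors.
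\end{theorem}

\begin{proof}
We apply \S\ref{roots} to $\lie g_i$. Choose $\xi\in\lie a_i$ on which
the roots of $\hlie n_i$ are positive. Superscripts $+$ and $-$ denote
the sums of the eigenspaces of $\ad\xi$ with positive and negative
eigenvalues. Thus $\hlie h^+=\hlie q^+=\hlie n_i$.

We first show that $\hlie h^-=\hlie q^-$. Let $\lie l'$ be the image of
$\hlie h$ in $\lie l:=\hlie q/\hlie q_u$. Both algebras are reductive and
contain the image of $\xi$. So in each of them the positive and the
negative part have the same dimension. Their positive parts agree, and
hence so do their negative parts. Since $\hlie q_u^-=0$, this gives
$\hlie h^-=\hlie q^-$.

It follows that $\hlie h$ contains the complex subalgebra $\lie j$
generated by $\lie a_i$, $\hlie q^+$ and $\hlie q^-$. The centralizer of
$\xi$ in $\hlie q_i$ normalizes these three spaces, so $\lie j$ is an
ideal of $\hlie q_i$.

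Let $\beta$ be a positive nonimaginary root. If $\beta\notin S$, then
$d(\gamma)=0$ for $\gamma=\beta$ or for $\gamma=\sigma\beta$. The root
spaces of $\pm\gamma$ then lie in $\hlie q^\pm$. Thus
$\gamma^\vee\in\lie j$, and $\beta^\vee\in\lie j$ by (\ref{coroots}). If
$\beta\in S$, then $\sigma\beta=\beta$ because $|S|\le1$, and
(\ref{coroots}) again gives $\beta^\vee\in\lie j$. These coroots span the
Cartan subalgebra. An ideal of $\hlie q_i$ containing the Cartan
subalgebra contains all root spaces of $\hlie q_i$. Hence
$\hlie q_i=\lie j\subset\hlie h$.

As $\widehat Q_i$ is connected, we obtain
$\widehat Q_i\subset\widehat H\subset\widehat Q$. So $\widehat H$ is the
product of $\widehat Q_i$ and a subgroup of the remaining factors.
\end{proof}

\noindent
{\bf Remark.} If $G_i$ acts on $\PP(V)$ as a complex group, then
$N_i=Y_i$. In this case the theorem is the splitting of Borel--Remmert
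type in \cite[Theorem 4.2]{GH}.

\bigskip\noindent
{\bf Example.} The bound on $\codim N_i$ is sharp. Let $G=\SL_2(\CC)$ act
on $V=\CC^2\oplus\overline{\CC^2}$. It has the compact orbit
$M=\PP_3(\RR)$, and $X$ is the complement of two skew lines in $\PP_3$.
This is a nontrivial $\CC^*$-bundle over $Y=\PP_1\times\PP_1$, and $N$ is
a 2-sphere.\qed

\section{Compact orbits of codimension at most two}

\subsection{Compact groups and the spherical property}

We say that $M\subset X$ is of \emph{compact spherical type} if $G$ is
compact and $X$ is spherical of rank at most two. As in \cite{GH}, the
latter means that a Borel subgroup of $\widehat G$ has an open orbit in
$X$ and that the generic $G$-orbits have codimension at most two. The
next statement is obtained in \cite[Proposition 5.1]{GH} from the moment
map. Here is a direct argument.

\begin{proposition}\label{spherical}
If $G$ is compact and $\codim_XM\le2$, then $M$ is of compact spherical
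type.
\end{proposition}

\begin{proof}
By analyticity the $G$-orbits of codimension at most two fill a dense
open subset of $X$. Suppose that a Borel subgroup has no open orbit. By
the criterion of Vinberg and Kimelfeld \cite{VK} there is then an
irreducible $\widehat G$-module containing linearly independent vectors
$u_1,u_2$ on which $\widehat H$ acts by the same character. Using a
$G$-invariant Hermitian product, put
$$
\Gamma(g.x):=\frac{\bigl(\langle gu_j,gu_k\rangle\bigr)_{j,k=1,2}}
{\|gu_1\|^2+\|gu_2\|^2},\qquad g\in\widehat G.
$$
This is a smooth $G$-invariant map from $X$ to the 3-dimensional space of
Hermitian matrices of trace one. Its rank is at most two. So its image
$\Sigma$ is a semialgebraic set of dimension at most two. It consists of
positive definite matrices.

Let $v$ be a highest weight vector, let $\lambda$ be a regular dominant
one-parameter subgroup of the complexified maximal torus of $G$, and set
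$a_j(g):=\langle gu_j,v\rangle$. If $(a_1(g),a_2(g))\ne0$, then
$$
\lim_{t\to\infty}\Gamma(\lambda(t)g.x)=
\frac{\bigl(a_j(g)\overline{a_k(g)}\bigr)_{j,k=1,2}}
{|a_1(g)|^2+|a_2(g)|^2}.
$$
By irreducibility the regular functions $a_1,a_2$ are linearly
independent, so $[a_1:a_2]$ omits only finitely many values in $\PP_1$.
Thus $\overline\Sigma\setminus\Sigma$ contains all but finitely many
points of the 2-sphere of matrices of rank one. This is impossible,
because $\dim(\overline\Sigma\setminus\Sigma)<\dim\Sigma$ for every
nonempty semialgebraic set \cite[Proposition 2.8.13]{BCR}.
\end{proof}

\subsection{Noncompact simple groups}

We return to the notation of \S\ref{roots}. In Table \ref{list},
$\IG_k(\CC^m)$ is the variety of $k$-planes which are isotropic for a
nondegenerate quadratic form, or one of its two components if $m=2k$.
Except in line 11, a projective space is not distinguished from its dual.

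\begin{table}[tbh]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l l l l c}\hline
 & $\lie g$ & $Y$ & & $\codim_YN$\\ \hline\hline
1 & complex & a flag manifold of $G$ & & 0\\
2 & $\lie{sl}_n(\HH)$ & $\PP_{2n-1}$ & $n\ge2$ & 0\\
3 & $\lie{so}(1,2n-1)$ & $\IG_n(\CC^{2n})$ & $n\ge4$ & 0\\ \hline
4 & $\lie{su}(p,q)$ & $\PP_{p+q-1}$ & $p,q\ge1$ & 1\\
5 & $\lie{sp}(p,q)$ & $\PP_{2p+2q-1}$ & $p,q\ge1$ & 1\\
$6^*$ & $\lie{su}(1,n)$ & $\Gr_k(\CC^{n+1})$ & $1<k<n$ & 1\\
$7^*$ & $\lie{so}^*(2n)$ & $\IG_1(\CC^{2n})$ & $n\ge5$ & 1\\
$8^*$ & $\lie{so}(1,2n)$ & $\IG_n(\CC^{2n+1})$ & $n\ge3$ & 1\\
$9^*$ & $\lie{so}(2,2n-2)$ & $\IG_n(\CC^{2n})$ & $n\ge4$ & 1\\ \hline
10 & $\lie{sl}_3(\RR)$ & $\PP_2$ & & 2\\
11 & $\lie{sl}_{n+1}(\CC)$ & $\PP_n\times\PP_n^*$ & $n\ge1$ & 2\\
$12^*$ & $\lie{sl}_n(\HH)$ & $(1,2n-1)$-flags in $\CC^{2n}$ & $n\ge2$ & 2\\
$13^*$ & $\lie{so}(1,2n-1)$ & $\IG_{n-1}(\CC^{2n})$ & $n\ge4$ & 2\\
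\hline\hline
\end{tabular}
\caption{Compact orbits of codimension at most two. The starred series
are missing from \cite{GH}.}\label{list}
\end{table}

\begin{theorem}\label{flags}
Let $\lie g$ be simple and noncompact, and suppose that $Y$ is not a
point. Then $\codim_YN\le2$ if and only if $(\lie g,Y)$ occurs in Table
\ref{list}, and the codimension is as shown there.
\end{theorem}

\noindent
In lines 4 and 5 the orbit $N$ is the Hermitian quadric of isotropic
lines, and in line 10 it is $\PP_2(\RR)$. In line 11 the group acts
antiholomorphically on the second factor, and
$N=\{([z],[w]):z^t\bar w=0\}$. These are the models of \cite{GH}.

\bigskip\noindent
The involution $\sigma$ is recorded by the Satake diagram; see \cite{Ar}
or the appendix of \cite{AMN}. The black nodes are the imaginary simple
roots. If $\alpha$ is white, then modulo black roots $\sigma\alpha$ is
the node joined to $\alpha$ by an arrow, or $\alpha$ itself if there is
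no arrow. Simple roots $\alpha_j$ and coordinates $\eps_j$ are those of
\cite[Ch.~VI]{Bo}.

\begin{proof}[Proof of Theorem \ref{flags}]
By (\ref{count}) we must find the nonempty sets $\Phi$ with $|S|\le2$.

\medskip\noindent
{\it Case 1: $\lie g$ is complex.} Here $\sigma$ interchanges two copies
of one root system, and $\Phi$ is a pair of sets $\Phi_1,\Phi_2$ of
simple roots of that system. The number $|S|$ is twice the number of its
positive roots whose support meets both sets. If one set is empty, we
have line 1. Otherwise the highest root $\delta$ and the sum of the
simple roots are both counted. So they coincide, and the type is $A_n$.
For $n\ge2$ the roots $\delta-\alpha_1$ and $\delta-\alpha_n$ must not be
counted. Thus the two sets are $\{\alpha_1\}$ and $\{\alpha_n\}$. Then
only $\delta$ is counted, and we have line 11.

\medskip\noindent
From now on $\hlie g$ is simple with highest root $\delta$.

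\medskip\noindent
{\it Case 2: $\sigma\delta=\delta$.} Let $P$ be the set of roots $\beta$
for which $\delta-\beta$ is a root. It consists of positive roots and is
stable under $\sigma$ and under $\beta\mapsto\delta-\beta$. The latter
map carries $P_0:=\{\beta\in P:d(\beta)=0\}$ onto
$\{\beta\in P:d(\beta)=d(\delta)\}$. Since $S$ contains $\delta$ and
$P\setminus(P_0\cup\sigma P_0)$, we have
$$
|S|\ \ge\ 1+|P|-2|P_0|\ =\ 1+|\{\beta\in P:0<d(\beta)<d(\delta)\}|.
$$
The nilradical of $\hlie q$ is generated by its root spaces with $d=1$.
So if $d(\delta)\ge2$, then $\delta$ is a sum of two distinct roots with
$d>0$, and $|S|\ge3$. Hence $d(\delta)=1$. In other words
$\Phi=\{\alpha\}$, where $\alpha$ has coefficient one in $\delta$.

If $\alpha$ is white and has no arrow, then $d\circ\sigma=d$ and
$|S|=\dim_\CC Y$. This gives $\lie{sl}_2(\RR)=\lie{su}(1,1)$ on $\PP_1$,
and line 10. A node of coefficient one is black or has an arrow only in
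the following cases. We use the symmetries of the diagrams and the
isomorphism $\lie{so}^*(8)\cong\lie{so}(2,6)$.
\begin{itemize}
\item $\lie{su}(p,q)$ with $p\le q$ and $\alpha=\alpha_k$, where
$2k\le p+q$. Here $\sigma\eps_j=-\eps_j$ for $p<j\le q$, and
$\sigma\eps_j=-\eps_{p+q+1-j}$ otherwise. With $m=\min(k,p)$ we get
$S=\{\eps_i-\eps_j:i\le m,\ j>p+q-m\}$. Thus $|S|=m^2$, which gives lines
4 and 6.
\item $\lie{so}(p,2n-p)$ with $n\ge4$, $2\le p<n$ and $\alpha=\alpha_n$.
Here $\sigma$ fixes $\eps_1,\dots,\eps_p$ and changes the sign of the
other $\eps_j$. Thus $S=\{\eps_i+\eps_j:i<j\le p\}$, which gives line 9.
\item $\lie{so}^*(2n)$ with $n\ge5$. Here $\sigma$ interchanges
$\eps_{2j-1}$ and $\eps_{2j}$, and $\sigma\eps_n=-\eps_n$ if $n$ is odd.
For $\alpha=\alpha_1$ we get $S=\{\eps_1+\eps_2\}$, which is line 7. For
$\alpha=\alpha_{n-1}$ or $\alpha_n$, the six roots $\eps_i+\eps_j$ with
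$i<j\le4$ lie in $S$.
\item E\,II and E\,III with $\alpha=\alpha_1$. Here $d(\sigma\beta)$ is
the coefficient of $\alpha_6$ in $\beta$. So $S$ contains $\delta$,
$\delta-\alpha_2$ and $\delta-\alpha_2-\alpha_4$.
\item E\,VI with $\alpha=\alpha_7$. Here $\sigma$ fixes $\alpha_1$ and
$\alpha_3$. So $S$ contains $\delta$, $\delta-\alpha_1$ and
$\delta-\alpha_1-\alpha_3$.
\end{itemize}

\noindent
{\it Case 3: $\sigma\delta\ne\delta$.} Some black root is not orthogonal
to $\delta$, for otherwise $\sigma\delta$ would be a dominant long root
and so equal to $\delta$. This leaves the following diagrams.
\begin{itemize}
\item $\lie{sl}_n(\HH)$ with $n\ge2$. Here $\sigma$ interchanges
$\eps_{2j-1}$ and $\eps_{2j}$. The four roots $\eps_i-\eps_j$ with
$i\le2$ and $j\ge2n-1$ lie in $S$ unless
$\Phi\subset\{\alpha_1,\alpha_{2n-1}\}$. If $\Phi$ is one of these two
nodes, then $S$ is empty. If it consists of both, then
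$S=\{\eps_1-\eps_{2n-1},\eps_2-\eps_{2n}\}$. These are lines 2 and 12.
\item $\lie{sp}(p,q)$. Here $\sigma$ interchanges $\eps_1$ and $\eps_2$.
The roots $2\eps_1$, $\eps_1+\eps_2$ and $2\eps_2$ lie in $S$ unless
$\Phi=\{\alpha_1\}$. In that case $S=\{\eps_1+\eps_2\}$, which is line 5.
\item $\lie{so}(1,m)$ with $m\ge6$ and $\hlie g$ of rank $n$. Here
$\sigma$ fixes $\eps_1$ and changes the sign of the other $\eps_j$. The
numbers $z_j=d(\eps_j)$ satisfy $z_1\ge\dots\ge z_{n-1}\ge|z_n|$ and
$z_1>0$. The set $S$ consists of the pairs $\eps_1\pm\eps_j$ with
$|z_j|<z_1$, together with $\eps_1$ if $m$ is even. For $m=2n$ we
therefore need $\Phi=\{\alpha_n\}$, which is line 8. For $m=2n-1$ we need
$\Phi\subset\{\alpha_{n-1},\alpha_n\}$, which gives lines 3 and 13.
\item E\,IV and F\,II. There are no arrows, so $\sigma$ permutes the
roots which have the same white coefficients as $\delta$. There are
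eight, respectively seven, such roots, and all but one of them involve
every simple root. Hence $|S|\ge5$.\qedhere
\end{itemize}
\end{proof}

\subsection{The classification}

A factor of $M$ which coincides with the corresponding factor of $X$ is a
flag manifold. Following \cite{GH}, we describe $M$ \emph{up to compact
complex factors} by discarding such factors together with the groups
acting on them.

\begin{theorem}\label{main}
In the standard situation assume that $\codim_XM\le2$. Then there are
equivariant splittings
\begin{equation}\label{product}
X=X_0\times Y_1\times\dots\times Y_r,\qquad
M=M_0\times N_1\times\dots\times N_r,
\end{equation}
where $M_0=G_0.x$ is of compact spherical type in $X_0=\widehat G_0.x$,
and $(\lie g_i,Y_i)$ occurs in Table \ref{list} for $i=1,\dots,r$. Up to
compact complex factors the following hold.
\begin{enumerate}
\item If $\codim_YN=2$, then $X=Y$ and $M=N$. Either $M$ is a product of
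two hypersurfaces from lines 4--9, with $G$, $\widehat G$ and $X$
splitting in the same way, or $G$ is simple and $M$ is one of the orbits
in lines 10--13.
\item If $\codim_YN=\codim_XM=1$, then $X=Y$, the group $G$ is simple,
and $M$ is one of the hypersurfaces in lines 4--9.
\item If $\codim_YN=1$ and $\codim_XM=2$, then $G=G_0\times G_1$,
$X=X_0\times Y_1$ and $M=M_0\times N_1$. Here $M_0$ is a hypersurface of
compact spherical type, and $N_1$ is one of the hypersurfaces in lines
4--9.
\item If $N=Y$, then $M$ is of compact spherical type.
\end{enumerate}
Conversely, every such product is a compact orbit in a projective space.
\end{theorem}

\begin{proof}
Put $c=\codim_XM$ and $c'=\codim_YN=\sum_{i\ge1}\codim_{Y_i}N_i$. The
fiber of $M\to N$ is a compact submanifold of codimension $c-c'$ in the
connected affine variety $\widehat Q/\widehat H$. Hence $c'\le c\le2$. If
$c'=c$, then this variety is compact and is therefore a point, so that
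$X=Y$ and $M=N$.

In particular (\ref{product}) holds if some $N_i$ has codimension two.
Otherwise Theorem \ref{splitting} applies to every $i\ge1$ and again
gives (\ref{product}). The factors are identified by Proposition
\ref{spherical} and Theorem \ref{flags}.

The orbit $M_0$ has codimension $c-c'$ in $X_0$. The four statements
follow on discarding the factors of codimension zero. For the converse,
embed each $Y_i$ equivariantly in a projective space and use the Segre
embedding.
\end{proof}

\noindent
When no starred series occurs among the factors, statements 1--4 are
exactly those of \cite[Theorem 5.6]{GH}.

\subsection{A remark on globalization}

In \cite[\S5.6]{GH} the classification is applied to the globalization of
CR-manifolds which fiber over the projective models. For the Hermitian
quadrics, the point checked there is that
$\pi_1((G\cap\widehat Q)^\circ)\to\pi_1(\widehat Q)$ is surjective. We do
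not reprove the globalization results, but we note that the six
additional series have this property as well. Indeed, in each of them
every $\alpha\in\Phi$ is black. So $i\alpha^\vee\in\lie t$, and the loop
$s\mapsto\exp(2\pi is\alpha^\vee)$ lies in $G\cap\widehat Q$. Since
$\widehat G$ is simply connected, these loops generate
$\pi_1(\widehat Q)$.

\begin{thebibliography}{AMN}

\bibitem[AMN]{AMN} A. Altomani, C. Medori and M. Nacinovich, \emph{The CR
structure of minimal orbits in complex flag manifolds}, J. Lie Theory 16
(2006); arXiv:math/0507272.

\bibitem[Ar]{Ar} S. Araki, \emph{On root systems and an infinitesimal
classification of irreducible symmetric spaces}, J. Math. Osaka City
Univ. 13 (1962), 1--34.

\bibitem[AHR]{AHR} H. Azad, A. Huckleberry and W. Richthofer,
\emph{Homogeneous CR-manifolds}, J. Reine Angew. Math. 358 (1985),
125--154.

\bibitem[BCR]{BCR} J. Bochnak, M. Coste and M.-F. Roy, \emph{Real
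Algebraic Geometry}, Springer, 1998.

\bibitem[Bo]{Bo} N. Bourbaki, \emph{Groupes et alg\`ebres de Lie},
Chapitres I et IV--VI, Hermann, Paris.

\bibitem[GH]{GH} B. Gilligan and A. Huckleberry, \emph{Fibrations and
globalizations of compact homogeneous CR-manifolds},
arXiv:math/0702734. All references are to this version.

\bibitem[Hu]{Hu} J. E. Humphreys, \emph{Linear Algebraic Groups},
Springer, 1975.

\bibitem[MO]{MO} C. Miebach and K. Oeljeklaus, \emph{Schottky groups
acting on homogeneous rational manifolds}, J. Reine Angew. Math. 753
(2019); arXiv:1510.01076.

\bibitem[O]{O} A. L. Onishchik, \emph{Inclusion relations among
transitive compact transformation groups}, Trudy Moskov. Mat. Obshch. 11
(1962).

\bibitem[V]{V} E. B. Vinberg, \emph{The Morozov--Borel theorem for real
Lie groups}, Dokl. Akad. Nauk SSSR 141 (1961), 270--273.

\bibitem[VK]{VK} E. B. Vinberg and B. N. Kimelfeld, \emph{Homogeneous
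domains on flag manifolds and spherical subgroups of semisimple Lie
groups}, Funct. Anal. Appl. 12 (1978), 168--174.

\bibitem[W1]{W1} J. A. Wolf, \emph{The action of a real semisimple group
on a complex flag manifold. I}, Bull. Amer. Math. Soc. 75 (1969),
1121--1237.

\bibitem[W2]{W2} J. A. Wolf, \emph{Real groups transitive on complex flag
manifolds}, Proc. Amer. Math. Soc. 129 (2001), 2483--2487.

\end{thebibliography}
\end{document}
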